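\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\cdiv}{cdiv}
\DeclareMathOperator{\cmod}{cmod}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Imag}{Im}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Quat}{{\mathbb H}}
\newcommand{\Oct}{{\mathbb O}}
\newcommand{\Octc}{{\mathbb O}_{\mathbb C}}
\newcommand{\GC}{G_{\mathbb C}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\kk}{{\Bbbk}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
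\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label={\rm(\roman*)}}

\begin{document}
\title[Families of octonionic slice regular functions]
{Invariants and Automorphisms for Families of Octonionic
Slice Regular Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when two families of octonionic slice regular functions are
related by an automorphism of the algebra of slice regular functions over its
center. Trace, norm and central divisor of the expressions of degree at most
two form a complete system of invariants. Degree one does not suffice.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article deals with the symmetries of the algebra of slice regular
functions on the octonions $\Oct$. (Our reference for octonion algebras is
\cite{SV}.)

Slice regularity was defined by Gentili and Struppa, first for the quaternions
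\cite{GS1} and then for the octonions \cite{GS2}. We use the description due
to Ghiloni and Perotti \cite{GP}. There a slice regular function $f$ is encoded
by its {\em stem function}, a holomorphic map $F$ from a symmetric open set
$D\subset\C$ to $\Octc=\Oct\otimes_\R\C$ with $F(\bar z)=\overline{F(z)}$.
Multiplying stem functions pointwise makes the slice regular functions into an
alternative algebra $\cS$. Its center $R$ consists of the slice preserving
functions.

Bisi and Winkelmann proved the following (\cite{BW}, Theorem~2.1). Two
functions $f,h\in\cS\setminus R$ have the same trace $\Tr$, norm $\Nm$ and
{\em central divisor} $\cdiv$ if and only if their stem functions satisfy
\[
F(z)=\phi(z)\left(H(z)\right)
\]
for a holomorphic map $\phi:D\to\GC=\Aut(\Octc)$.

This leads to two questions. First, $\phi$ acts on $\cS$ only if it is
{\em intrinsic}, i.e., if $\phi(\bar z)=\overline{\phi(z)}$, and the
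construction in \cite{BW} does not provide this symmetry. Are $f$ and $h$
related by an automorphism of $\cS$ itself? Second, one function generates a
commutative and associative subalgebra, so it sees little of the octonionic
multiplication. What are the invariants of several functions, if the same
automorphism has to serve for all of them?

We answer both questions (Theorem~\ref{mainth}). Two families $(f_i)$ and
$(h_i)$, finite or infinite, are related by an $R$-linear automorphism of $\cS$
if and only if corresponding expressions of degree at most two have the same
$\Tr$, $\Nm$ and $\cdiv$. No assumption is made on the topology of $D$ or on
the functions; zero divisors are allowed. The bound two is optimal, already for
pairs of polynomials. For one function we obtain the theorem of \cite{BW} with
an intrinsic $\phi$. We also obtain a theorem of Skolem--Noether type for the
subalgebras of $\cS$.

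The results are stated in \S\ref{sect-main}. Notation and quoted facts are
collected in \S\ref{sect-prep}, and \S\ref{sect-strat} explains the plan of the
proof, which is carried out in the remaining sections.

\subsection{Related work}
The quaternionic counterpart of \cite{BW} is \cite{BWH}; conjugation by
semi-regular functions was treated earlier by Altavilla and de Fabritiis
\cite{AF}. Altavilla and Bisi \cite{AB} describe the action of intrinsic maps on
$\cS$ and use the invariants $\Tr,\Nm,\cdiv$ to look for normal forms. These
equivalence results concern one function at a time.

For tuples of constant complex octonions, the polynomial invariants are
generated in degree at most four (Schwarz \cite{Sch}). They separate only the
closed orbits. Lopatin and Zubkov \cite{LZ} classify all orbits of pairs. Knarr
and Stroppel \cite{KS} classify the subalgebras of octonion algebras over fields
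and show that isomorphic subalgebras containing $1$ are conjugate. We need to
extend a {\em given} isomorphism, and to do so over a ring of power series as
well (Proposition~\ref{extend}). For composition subalgebras over a field this is
classical (\cite{SV}, Corollary~1.7.3).

For similarity of holomorphic matrices on non-compact Riemann surfaces, a
passage from local to global equivalence is due to Guralnick \cite{Gu}; see also
Leiterer \cite{Le}. Our passage from local to global is modelled on the use of
strong approximation in the arithmetic theory of algebraic groups (\cite{PR},
Chapters 7 and 8).

\begin{remark}
We use neither the theorem of \cite{BW} nor the Oka theory on which it rests.
Our global analytic tools are the theorems of Weierstrass and Mittag-Leffler.
This is what allows us to keep track of complex conjugation.
\end{remark}

\section{Main theorem}\label{sect-main}

Let $f=(f_i)_{i\in I}$ be a family in $\cS$. Put $T=I\sqcup(I\times I)$ and
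$f_{(i,j)}=f_i*f_j$, where $*$ is the product of $\cS$. A {\em quadratic
expression} $P$ is given by coefficients $\lambda,\lambda_\tau\in R$
($\tau\in T$), almost all zero. Its value at $f$ is
\[
P(f)=\lambda+\sum_{\tau\in T}\lambda_\tau f_\tau
=\lambda+\sum_i\lambda_if_i+\sum_{i,j}\lambda_{(i,j)}\,f_i*f_j .
\]
We write $\ip ab=\frac12\Tr(a*b^c)$ and define the {\em central module} of $f$ as
\[
\cmod(f)=\left\{\left(\ip a{f_\tau}\right)_{\tau\in T}:
a\in\cS,\ \Tr(a)=0\right\}\subset R^T.
\]
This $R$-module is generated by seven elements, obtained by letting $a$ run
through the standard imaginary units. For a slice preserving function we set
$\cdiv\equiv\infty$, so that such functions need no separate treatment.

\begin{theorem}\label{mainth}
Let $\Omega_D\subset\Oct$ be an axially symmetric domain, $\cS$ the algebra of
slice regular functions on $\Omega_D$ and $R$ the subring of slice preserving
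functions. Let $f=(f_i)_{i\in I}$ and $h=(h_i)_{i\in I}$ be arbitrary families
in $\cS$, with stem functions $F_i,H_i:D\to\Octc$.

The following conditions are equivalent:
\begin{enumerate}
\item
For every quadratic expression $P$, the functions $P(f)$ and $P(h)$ have equal
trace, norm and central divisor.
\item
$\cmod(f)=\cmod(h)$, and for all $\sigma,\tau\in T$
\[
\Tr(f_\tau)=\Tr(h_\tau),\qquad \ip{f_\sigma}{f_\tau}=\ip{h_\sigma}{h_\tau}.
\]
\item
Every point of $D$ has a neighborhood $U$ with a holomorphic map $\phi:U\to\GC$
such that $F_i(z)=\phi(z)(H_i(z))$ for all $z\in U$, $i\in I$.
\item
Such a holomorphic map $\phi$ exists on all of $D$ and can be chosen with
$\phi(\bar z)=\overline{\phi(z)}$.
\item
There is an $R$-algebra automorphism $\Phi$ of $\cS$ with $\Phi(h_i)=f_i$ for
all $i\in I$.
\end{enumerate}
\end{theorem}

For a finite family, (ii) is a finite list of invariants.

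\begin{corollary}\label{cor-one}
Two functions $f,h\in\cS$ have equal trace, norm and central divisor if and only
if $f=\Phi(h)$ for an $R$-algebra automorphism $\Phi$ of $\cS$.
\end{corollary}

An $R$-subalgebra $B\subset\cS$ containing $1$ is called {\em saturated} if the
$R$-module $\cS/B$ is torsion free.

\begin{corollary}\label{cor-sn}
Every $R$-algebra isomorphism between saturated subalgebras of $\cS$ extends to
an automorphism of $\cS$.
\end{corollary}

The products $f_i*f_j$ cannot be left out of condition (i). The next example
shows that this remains so if we assume in addition that the stem functions are
simultaneously conjugate at every single point.

\begin{example}\label{ex-sharp}
Write $\Oct=\Quat\oplus\Quat\ell$, so that $x(y\ell)=(yx)\ell$ for
$x,y\in\Quat$. Let $\mathbf i,\mathbf j,\mathbf k$ be the usual units of $\Quat$
and $\iota$ the imaginary unit of $\C$. On $D=\C$ consider
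\begin{align*}
F_1=H_1&=(z+\mathbf k)^2\,\mathbf i=(z^2-1)\mathbf i+2z\mathbf j,\\
F_2&=(z-\mathbf k)^2\,\ell=(z^2-1-2z\mathbf k)\ell,\\
H_2&=\left((z-\mathbf j)(z-\mathbf k)\right)\ell
=(z^2-z\mathbf j-z\mathbf k+\mathbf i)\ell .
\end{align*}
These maps have no zeroes, trace $0$ and norm $(z^2+1)^2$. The members of each
pair are orthogonal and linearly independent at every point.

Hence every linear expression $\lambda+\lambda_1f_1+\lambda_2f_2$ has the same
central divisor as its counterpart for $h$. By \eqref{cross1} and \eqref{cross3}
below, traces and norms agree for expressions of any degree. However,
\[
F_1F_2=(z^2+1)^2\,\mathbf i\ell,\qquad
H_1H_2=(z^2+1)\left((z^2-z\mathbf j+z\mathbf k-\mathbf i)\,\mathbf i\right)\ell .
\]
Thus $\cdiv(f_1*f_2)=2\{\iota\}+2\{-\iota\}$, whereas
$\cdiv(h_1*h_2)=\{\iota\}+\{-\iota\}$. So no holomorphic $\phi$ exists near $\iota$.

Nevertheless $(F_1(z),F_2(z))$ and $(H_1(z),H_2(z))$ lie in one $\GC$-orbit for
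every $z$, by Proposition~\ref{extend}. Indeed, for $z\ne\pm\iota$ the two pairs
generate quaternion algebras with the same multiplication table, and for
$z=\pm\iota$ each of them spans a plane on which all products vanish.
\end{example}

The theorem and its corollaries are proved in \S\ref{pf-main}.

\section{Preparations}\label{sect-prep}

We first discuss octonions with coefficients in a ring, and then the rings of
functions which will serve as coefficients.

\subsection{Conjugation, norm and trace}
Let $\Lambda$ be an integral domain containing $\R$. We put
$\Oct_\Lambda=\Oct\otimes_\R\Lambda=\Lambda\oplus W_\Lambda$, where $W$ is the
space of imaginary octonions. Let $x\mapsto x^c$ be the $\Lambda$-linear
extension of the conjugation of $\Oct$, and
\begin{gather*}
\Tr(x)=x+x^c,\qquad \Nm(x)=xx^c,\\
\Imag(x)=\tfrac12(x-x^c),\qquad \ip xy=\tfrac12\Tr(xy^c).
\end{gather*}
The standard basis is orthonormal, and we use it to write endomorphisms of
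$\Oct_\Lambda$ as $8\times8$ matrices. Subalgebras always contain $1$. For a
subalgebra $B$ we have $B=\Lambda\oplus B^0$ with $B^0=B\cap W_\Lambda$.

The identities below are standard (see \cite{SV}, Chapter~1). The associator
$[x,y,w]=(xy)w-x(yw)$ is alternating, and
\begin{equation}\label{basic}
x^2-\Tr(x)x+\Nm(x)=0,\qquad \ip{xy}w=\ip y{x^cw}.
\end{equation}
The first equation determines $\Tr(x)$ and $\Nm(x)$ if $x\notin\Lambda$. Hence
isomorphisms between subalgebras preserve trace and norm. In particular,
automorphisms are orthogonal matrices. The second equation shows that
$B\cdot B^\perp\subset B^\perp$ for every subalgebra $B$.

For $x,y,w\in W_\Lambda$ we have $xy=-\ip xy+x\times y$ with
$x\times y\in W_\Lambda$. The form $\omega(x,y,w)=\ip{x\times y}w$ is
alternating, and
\begin{gather}
x\times(x\times y)=\ip xy x-\Nm(x)y,\label{cross1}\\
x\times(y\times w)+y\times(x\times w)=\ip xw y+\ip yw x-2\ip xy w,\label{cross2}\\
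\ip{x\times y}{x\times w}=\Nm(x)\ip yw-\ip xy\ip xw.\label{cross3}
\end{gather}
The left multiplications by $x,y\in W_\Lambda$ satisfy
\begin{equation}\label{cliff}
L_xL_y+L_yL_x=-2\ip xy\,\mathrm{id},
\end{equation}
and so do the right multiplications.

\subsection{Vector matrices}\label{ss-zorn}
Suppose that $\Lambda\supset\C$, or that $\Lambda$ is a field over which $\Nm$ is
isotropic. Then $\Oct_\Lambda$ is isomorphic to Zorn's algebra (\cite{SV},
\S1.8), whose product is
\[
\begin{pmatrix}\alpha&u\\ v&\beta\end{pmatrix}
\begin{pmatrix}\alpha'&u'\\ v'&\beta'\end{pmatrix}
=\begin{pmatrix}\alpha\alpha'+u\cdot v'&\alpha u'+\beta'u-v\wedge v'\\
\alpha'v+\beta v'+u\wedge u'&\beta\beta'+v\cdot u'\end{pmatrix}.
\]
Here $\alpha,\beta\in\Lambda$, $u,v\in\Lambda^3$, and $\cdot$ and $\wedge$ are the
usual scalar and vector products on $\Lambda^3$. The trace is $\alpha+\beta$ and
the norm is $\alpha\beta-u\cdot v$. Every $g\in SL_3(\Lambda)$ defines an
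automorphism by $u\mapsto gu$, $v\mapsto g^*v$, where $g^*$ is the inverse
transpose. Another automorphism is
$(\alpha,u,v,\beta)\mapsto(\beta,-v,-u,\alpha)$.

\subsection{Witt's theorem}
We need the version for local rings; see \cite{Fi} for a more general statement.

\begin{theorem}\label{witt}
Let $\Lambda$ be a local ring in which $2$ is a unit. Let $E$ be a free
$\Lambda$-module of finite rank with a symmetric bilinear form whose Gram
determinant is a unit. Then every bijective isometry between two direct summands
of the module $E$ extends to an isometry of $E$.
\end{theorem}

\subsection{Stem functions and function rings}\label{ss-rings}
Let $D\subset\C$ be open and invariant under complex conjugation, and let
\[
\Omega_D=\{s+tJ: s,t\in\R,\ s+\iota t\in D,\ J\in\Oct,\ J^2=-1\}.
\]
We assume that $\Omega_D$ is a domain. Put $D^+=\{s+\iota t\in D:t>0\}$. Then
either $D$ is connected and meets $\R$, or $D$ has two components, $D^+$ and its
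mirror image.

A holomorphic map $F=F'+\iota F'':D\to\Octc$ with $F(\bar z)=\overline{F(z)}$
induces the slice regular function $f(s+tJ)=F'(s+\iota t)+JF''(s+\iota t)$.
The bar always refers to the complex factor of $\Octc$. Product, conjugation,
trace and norm of slice regular functions are defined through their stem
functions \cite{GP}. We may therefore identify $f$ with $F$. Then
\[
R=\{\lambda:D\to\C\text{ holomorphic}:\lambda(\bar z)=\overline{\lambda(z)}\},
\qquad \cS=\Oct_R .
\]
Writing automorphisms as matrices, we see that the $R$-algebra automorphisms of
$\cS$ are exactly the intrinsic holomorphic maps $D\to\GC$.

Let $K$ be the field of meromorphic functions on $D$ with the same symmetry. It
is the quotient field of $R$: by the theorem of Weierstrass the poles of an
element of $K$ can be removed by a factor $\nu(z)\overline{\nu(\bar z)}$, with
$\nu$ holomorphic and with isolated zeroes.

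For $p\in D$ let $\cO_p$ be the ring of holomorphic germs at $p$ and let
$K_p\supset K$ be its quotient field. The ring $\cO_p$ is a discrete valuation
ring in which every unit is a square.

\subsection{Vanishing orders}
For a vector or matrix $x$ over $K_p$, let $\ord_p(x)$ be the least order at $p$
of its entries, with $\ord_p(0)=\infty$.

\begin{definition}[\cite{BWH}, \cite{BW}]
The {\em central divisor} of $f\in\cS$ is
\[
\cdiv(f)=\sum_{p\in D}\ord_p(\Imag F)\{p\}.
\]
\end{definition}

\begin{lemma}\label{interpol}
Let $S\subset D^+$ have no accumulation point in $D$, and let $E\subset K^n$ be a
$K$-subspace. For each $p\in S$ let an integer $m_p\geq 0$ and an element $\eta_p$
of the $K_p$-span of $E$ be given. Then there is $\xi\in E$, without poles outside
$S\cup\bar S$, such that $\ord_p(\xi-\eta_p)\ge m_p$ for all $p\in S$.
\end{lemma}

\begin{proof}
Choosing a basis of $E$ contained in $R^n$, we reduce to the case $E=K$. By the
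theorems of Mittag-Leffler and Weierstrass there is a meromorphic function $\mu$
on $D$, holomorphic outside $S$, with $\ord_p(\mu-\eta_p)\ge m_p$ and
$\ord_{\bar p}(\mu)\ge m_p$ for all $p\in S$. Take
$\xi(z)=\mu(z)+\overline{\mu(\bar z)}$.
\end{proof}

\section{Strategy}\label{sect-strat}

The substance of Theorem~\ref{mainth} is the implication
(i)$\implies$(v). Condition (i) says that $P(h)\mapsto P(f)$ is a well-defined
linear map which preserves traces, norms and vanishing orders. We have to extend
it to an automorphism of $\Oct_R$.

The first part of the proof is algebraic
(\S\S\ref{sect-triples}--\ref{sect-two}). We show that, over $K$, either the
quadratic expressions form a subalgebra on which our map is multiplicative, or
they form a space of codimension at most one. In both cases we find an extension
$g\in\Aut(\Oct_K)$, that is, an intrinsic but only meromorphic solution. Since
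vanishing orders are preserved, we also find a holomorphic solution $g_p$ near
each point $p\in D^+$. The difficulty here is that the norm may be degenerate on
the subalgebra, at $p$ or everywhere.

In the second part we remove the poles of $g$
(\S\S\ref{sect-iso}--\ref{sect-global}). There are none on the real axis, because
$\Aut(\Oct)$ is compact. At any other pole $p$ the automorphism $g^{-1}g_p$ fixes
all $H_i$. We write it as a product of nine exponentials of nilpotent derivations
which annihilate all $H_i$. Such derivations can be approximated at all poles at
once by intrinsic meromorphic derivations, since this is a linear problem.

The approximating derivations are in general not nilpotent. If $D$ meets $\R$, a
nonzero intrinsic derivation never is, being real and skew-symmetric at real
points. But a meromorphic matrix which is close enough to a nilpotent one still
has a meromorphic exponential (Lemma~\ref{exp}), and this suffices.

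\section{Triples}\label{sect-triples}

\begin{lemma}\label{closure}
Let $A$ be an alternative $\Lambda$-algebra and $\Gamma\subset A$ a submodule
containing $1$. Then $\{a\in A:a\Gamma+\Gamma a\subset\Gamma\}$ is a subalgebra
contained in $\Gamma$.
\end{lemma}

\begin{proof}
Let $a,b$ belong to this set and let $m\in\Gamma$. Then $[a,m,b]\in\Gamma$. Hence
$(ab)m=a(bm)-[a,m,b]$ and $m(ab)=(ma)b+[a,m,b]$ lie in $\Gamma$.
\end{proof}

For $x_1,x_2,x_3\in W_\Lambda$ define
\[
\chi(x_1,x_2,x_3)=x_1\times(x_2\times x_3)-\ip{x_1}{x_3}x_2+\ip{x_1}{x_2}x_3 .
\]
This vanishes for $x_2=x_3$ and, by \eqref{cross1}, for $x_1=x_2$. So $\chi$ is
alternating. From the definition, $\chi$ is orthogonal to $x_1$ and to
$x_2\times x_3$. Hence it is orthogonal to all $x_i$ and all $x_i\times x_j$. Let
$A=(\ip{x_i}{x_j})$ be the Gram matrix and $\omega=\omega(x_1,x_2,x_3)$. With
\eqref{cross3} we obtain
\begin{equation}\label{delta}
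\begin{split}
\Delta:=\Nm(\chi)&=\Nm(x_1)\Nm(x_2\times x_3)-\omega^2
-\Nm\left(\ip{x_1}{x_3}x_2-\ip{x_1}{x_2}x_3\right)\\
&=\det A-\omega^2 .
\end{split}
\end{equation}
This is the associator identity of Harvey and Lawson \cite{HL}.

\begin{definition}
The {\em frame} of the triple $(x_1,x_2,x_3)$ is the list
\[
1,\ x_1,\ x_2,\ x_3,\ x_2\times x_3,\ x_3\times x_1,\ x_1\times x_2,\ \chi .
\]
Two triples are {\em similar} if they have the same $A$ and the same $\omega$.
\end{definition}

\begin{proposition}\label{triples}
Let $(x_i)$ and $(x_i')$ be similar triples. Let
$\Gamma\subset\Oct_\Lambda\oplus\Oct_\Lambda$ be the submodule spanned by the eight
pairs of corresponding members of their frames.
\begin{enumerate}
\item $\Gamma$ is a subalgebra. In particular, each frame spans a subalgebra of
$\Oct_\Lambda$.
\item If $\Delta$ is a unit, then $\Gamma$ is the graph of an automorphism of
$\Oct_\Lambda$.
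\end{enumerate}
\end{proposition}

\begin{proof}
(i) Put $X_i=(x_i,x_i')$. By similarity, $\Gamma$ lies in the subalgebra generated
by the $X_i$. By Lemma~\ref{closure} it suffices to prove
$X_i\Gamma+\Gamma X_i\subset\Gamma$. So we must check, for every imaginary member
$y$ of the frame, that $\ip{x_i}y$ depends only on $A$ and $\omega$, and that
$x_i\times y$ is a combination of the frame with coefficients depending only on
$A$ and $\omega$.

The first assertion is clear. The second is clear for $y=x_j$. For
$y=x_j\times x_k$ it follows from the definition of the alternating map $\chi$.
Finally, \eqref{cross1} gives
\[
x_1\times\chi=\omega x_1-\Nm(x_1)\,x_2\times x_3
-\ip{x_1}{x_3}\,x_1\times x_2+\ip{x_1}{x_2}\,x_1\times x_3,
\]
and the indices may be permuted cyclically.

(ii) By \eqref{cross3} the six middle members of the frame have the Gram matrix
\[
\begin{pmatrix}A&\omega\,\mathrm{id}\\ \omega\,\mathrm{id}&\operatorname{adj}A\end{pmatrix}.
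\]
Its blocks commute, so its determinant is $(\det A-\omega^2)^3$. Thus each frame
has Gram determinant $\Delta^4$ and is a basis of $\Oct_\Lambda$.
\end{proof}

\section{Subalgebras over a field}

In this section $\kk$ is a field containing $\R$. The following facts can also be
read off from the classification in \cite{KS}; we give short direct proofs.

\begin{lemma}\label{large}
Let $B\subset\Oct_\kk$ be a subalgebra.
\begin{enumerate}
\item $\dim B\neq7$.
\item If $\dim B\in\{5,6\}$, then there is $e\in B^0$ with $e^2=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\dim B=7$, then $B^\perp=\kk n$ with $0\ne n\in W_\kk$, and $Bn\subset\kk n$.
So right multiplication by $n$ has rank at most $2$. Choose $m\in W_\kk$ with
$\ip mn\ne0$. Then \eqref{cliff}, for right multiplications, shows that the
identity has rank at most $4$. This is absurd.

If $\dim B=5$, then $B^0$ is too large to be totally isotropic in $W_\kk$. Take
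$x\in B^0$ with $c=x^2\in\kk^*$. Since $L_x^2=c\,\mathrm{id}$, we have
$c^5=\det(L_x|_B)^2$. So $c$ is a square and we may rescale $x$.

If $\dim B=6$, then $B\cap B^\perp$ has dimension at most $2$. Hence $B^0$ contains
three pairwise orthogonal elements of nonzero norm. By \eqref{cliff} their left
multiplications on the plane $B^\perp$ are invertible and anticommute. They are
therefore traceless and linearly independent, so they span the traceless
endomorphisms of $B^\perp$. Thus some $e\in B^0$ acts on $B^\perp$ with eigenvalues
$1$ and $-1$, and $L_e^2=e^2\,\mathrm{id}$ gives $e^2=1$.
\end{proof}

\begin{lemma}\label{small}
Let $Z\subset W_\kk$ be a subspace.
\begin{enumerate}
\item If $\dim Z=2$ and $0\ne Z\times Z\subset Z$, then there is $e\in Z$ with
$e^2=1$.
\item If $\dim Z\ge2$ and $Z\times Z=0$, then $Z$ is a totally isotropic plane, and
$Z+w\times Z+\kk w$ has dimension $5$ for every $w\in W_\kk\setminus Z^\perp$.
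\end{enumerate}
\end{lemma}

\begin{proof}
(i) There is a basis $e,y$ of $Z$ with $e\times y=y$. By \eqref{cross1} we have
$y=\ip ey e-\Nm(e)y$, so $e^2=-\Nm(e)=1$.

(ii) Applying \eqref{cross1} to independent $x,y\in Z$, we see that $Z$ is totally
isotropic. Let $w\in W_\kk\setminus Z^\perp$. As $\omega$ is alternating,
$Z+w\times Z\subset Z^\perp$. Suppose that $w\times y\in Z$ for some
$0\ne y\in Z$. Then \eqref{cross2} gives
\[
\ip wy x=2\ip xw y\qquad\forall x\in Z.
\]
Taking $x$ independent of $y$ we get $\ip wy=0$, and then $w\in Z^\perp$, a
contradiction. Hence $Z+w\times Z$ has dimension $2\dim Z$. It follows that
$2\dim Z\le7-\dim Z$, so $\dim Z=2$. Since $w\notin Z^\perp$, adding $w$ raises the
dimension to $5$.
\end{proof}

\section{Extension of isomorphisms}

\begin{proposition}\label{extend}
Let $\Lambda$ be a field containing $\R$, or let $\Lambda=\cO_p$. Let
$B,B'\subset\Oct_\Lambda$ be subalgebras which are direct summands as
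$\Lambda$-modules. Then every $\Lambda$-algebra isomorphism $\psi:B\to B'$ extends
to an automorphism of $\Oct_\Lambda$.
\end{proposition}

\begin{proof}
Let $\kk$ be the residue field of $\Lambda$. Recall that elements of a free
$\Lambda$-module form a basis of a direct summand if and only if their reductions
are linearly independent over $\kk$. Since $\psi$ preserves trace and norm,
Theorem~\ref{witt} extends $\psi|_{B^0}$ to an isometry $\theta$ of $W_\Lambda$. We
note:
\begin{equation}\label{sim}
(w,x,y)\text{ is similar to }(\theta w,\psi x,\psi y)
\quad\forall x,y\in B^0,\ w\in W_\Lambda,
\end{equation}
because $\theta(x\times y)=\psi(x\times y)=\psi x\times\psi y$.

We treat four cases, and then show that only trivial ones remain.

\smallskip
{\em Case 1: $B^0$ has a basis of the form $x,y,x\times y$.}

If $\Nm(x\times y)$ is a unit, then so is the Gram determinant $\Nm(x\times y)^2$ of
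this basis, and we choose $w\in W_\Lambda$ orthogonal to $B^0$ such that $\Nm(w)$ is
a unit. Otherwise we choose $w$ with $\ip wx=\ip wy=0$ and $\ip w{x\times y}=1$. By
\eqref{delta}, the value of $\Delta$ for $(w,x,y)$ is $\Nm(w)\Nm(x\times y)$,
respectively $\Nm(w)\Nm(x\times y)-1$. Either way it is a unit. By \eqref{sim} and
Proposition~\ref{triples} there is an automorphism which agrees with $\psi$ on $x$
and $y$, hence on $B$.

\smallskip
{\em Case 2: $B^0=\Lambda x$ has rank one.}

If $\Nm(x)$ is a unit, choose $y\in W_\Lambda$ orthogonal to $x$ such that $\Nm(y)$
is a unit. Otherwise choose $y$ with $\ip xy=1$. Then
$\Nm(x\times y)=\Nm(x)\Nm(y)-\ip xy^2$ is a unit. So $1,x,y,x\times y$ is a basis of
a direct summand. By \eqref{cross1} and \eqref{cross3} this is a subalgebra whose
multiplication table depends only on the Gram matrix of $x,y$. The same holds for
$\theta x,\theta y$, and we are reduced to Case~1.

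\smallskip
{\em Case 3: There is $e\in B^0$ with $e^2=1$.}

Since $\Nm(1+e)=0$, we may use vector matrices (\S\ref{ss-zorn}). We are free to
compose $\psi$ with automorphisms on both sides. By Case~2 we may thus assume
$e=\psi(e)=\operatorname{diag}(1,-1)$. Multiplying by the idempotents
$\frac12(1\pm e)$ on the left and on the right, we find
\[
B=\begin{pmatrix}\Lambda&U\\ V&\Lambda\end{pmatrix},\qquad
\psi\begin{pmatrix}\alpha&u\\ v&\beta\end{pmatrix}
=\begin{pmatrix}\alpha&a(u)\\ b(v)&\beta\end{pmatrix},
\]
where $U,V,a(U),b(V)$ are direct summands of $\Lambda^3$. Moreover
$U\wedge U\subset V$ and
\[
a(u)\cdot b(v)=u\cdot v,\qquad b(u\wedge u')=a(u)\wedge a(u').
\]
Using the last automorphism of \S\ref{ss-zorn}, we may assume $r:=\rk U\ge\rk V$.
If $r=0$, then $\psi$ is the identity. If $r=3$, then $B=\Oct_\Lambda$. So let
$r\in\{1,2\}$, and let $\varepsilon_1,\varepsilon_2,\varepsilon_3$ be the standard
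basis of $\Lambda^3$. Acting with $SL_3(\Lambda)$ on both sides, we arrange that $U$
is spanned by $\varepsilon_1,\dots,\varepsilon_r$ and that $a$ is the identity. Then
$b$ leaves the first $r$ coordinates unchanged.

It suffices to extend $b$ to some $\gamma\in SL_3(\Lambda)$ which also leaves these
coordinates unchanged. Indeed, $g=\gamma^*$ then fixes $U$ pointwise, and
$g^*=\gamma$.

Let $r=2$. Then $\varepsilon_3=\varepsilon_1\wedge\varepsilon_2$ lies in $V$ and is
fixed by $b$. If $\rk V=1$, take $\gamma=\mathrm{id}$. Otherwise $V$ has a basis
$\varepsilon_3,v$, and $b(v)=v+\lambda\varepsilon_3$. Choose a linear form $l$ with
$l(\varepsilon_3)=0$ and $l(v)=\lambda$, and take $\gamma(y)=y+l(y)\varepsilon_3$.

Let $r=1$. If $V=0$, take $\gamma=\mathrm{id}$. Otherwise $V=\Lambda v$ with
$v=(c,y_0)$ and $b(v)=(c,y_1)$ in $\Lambda\oplus\Lambda^2$. If $c$ is a unit, take
$\gamma(s,y)=(s,y+sc^{-1}(y_1-y_0))$. If not, then $y_0$ and $y_1$ have nonzero
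reductions. So $y_1=\gamma_0y_0$ for some $\gamma_0\in SL_2(\Lambda)$, and we take
$\gamma(s,y)=(s,\gamma_0y)$.

\smallskip
{\em Case 4: $B^0$ has a basis $x,y$, and the reduction of $x\times y$ is zero.}

By Lemma~\ref{small}(ii) the norm is isotropic over $\kk$, so vector matrices are
available. Those with diagonal $(1,-1)$ and with $u=0$ or $v=0$ have square $1$, and
they span $W_\Lambda$. Hence there is $w\in W_\Lambda$ such that $w^2=1$ and $\ip wx$
is a unit.

Let $\Gamma$ be the subalgebra which Proposition~\ref{triples} attaches to the
similar triples \eqref{sim}. We have $x\times y=\alpha x+\beta y$ and
$\psi x\times\psi y=\alpha\psi x+\beta\psi y$ with the same $\alpha,\beta\in\Lambda$.
By the definition of $\chi$, the module $\Gamma$ is therefore spanned by the six
pairs belonging to
\[
1,\ x,\ y,\ w,\ w\times x,\ w\times y .
\]
By Lemma~\ref{small}(ii) these six elements have independent reductions, and so do
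their partners. Thus $\Gamma$ is the graph of an isomorphism between subalgebras of
rank $6$ which are direct summands. This isomorphism extends $\psi$, and Case~3
applies to it.

\smallskip
{\em Conclusion.}
Let $Z\subset W_\kk$ be the reduction of $B^0$. If $Z$ contains an element of square
$1$, then so does $B^0$: for $\Lambda=\cO_p$, take a lift $e$ and divide it by a
square root of the unit $e^2$. By Case~3 we may assume that there is no such
element. The ranks $\rk B=1$ and $\rk B=8$ are trivial, and $\rk B=2$ is Case~2. By
Lemma~\ref{large} we are left with $\dim Z\in\{2,3\}$.

If $x,y,x\times y$ are independent for some $x,y\in Z$, then lifting $x$ and $y$ puts
us in Case~1. Otherwise every plane in $Z$ is closed under $\times$. Then
$Z\times Z=0$ by Lemma~\ref{small}(i), and $\dim Z=2$ by Lemma~\ref{small}(ii). This
is Case~4.
\end{proof}

\section{Reduction to degree two}\label{sect-two}

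The next result explains why products of more than two factors are not needed.

\begin{proposition}\label{two}
Let $\kk$ be a field containing $\R$ and $V\subset W_\kk$ a subspace. Let $M$ be the
span of $1$, $V$ and $V\times V$. Let $\psi:M\to\Oct_\kk$ be an injective linear map
which preserves $\ip{\cdot}{\cdot}$ and satisfies
\[
\psi(1)=1,\qquad\psi(x\times y)=\psi x\times\psi y\quad\forall x,y\in V.
\]
Then at least one of the following holds:
\begin{enumerate}[label={\rm\alph*)}]
\item $M$ is a subalgebra and $\psi$ is multiplicative.
\item $\dim M\ge7$.
\end{enumerate}
In both cases $\psi$ extends to an automorphism of $\Oct_\kk$.
\end{proposition}

\begin{proof}
Every triple in $V$ is similar to its image under $\psi$. Call a triple {\em free}
if the first seven members of its frame are linearly independent.

\smallskip
{\em Suppose that $V$ contains no free triple.}
Let $\Gamma\subset\Oct_\kk\oplus\Oct_\kk$ be the graph of $\psi$. We claim that
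\begin{equation}\label{chi-graph}
\left(\chi(x_1,x_2,x_3),\chi(\psi x_1,\psi x_2,\psi x_3)\right)\in\Gamma
\qquad\forall x_1,x_2,x_3\in V.
\end{equation}
This expression is trilinear and alternating. So we may assume that the $x_i$ span a
space $V_0$ of dimension $3$, and we may replace them by any basis of $V_0$. As the
triple is not free, the cross product maps some nonzero element of $\bigwedge^2V_0$
into $V_0$. Every element of $\bigwedge^2V_0$ is decomposable, so we can choose the
basis with $x_2\times x_3\in V_0\subset V$. Then $x_1\times(x_2\times x_3)$ lies in
$M$ and is mapped to $\psi x_1\times(\psi x_2\times\psi x_3)$. This proves
\eqref{chi-graph}.

By \eqref{chi-graph}, and since $\psi$ preserves scalar products, $\Gamma$ is stable
under left and right multiplication by all $(x,\psi x)$ with $x\in V$. It is also
contained in the subalgebra generated by these elements. By Lemma~\ref{closure} it
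equals this subalgebra. So a) holds, and Proposition~\ref{extend} provides the
extension.

\smallskip
{\em Suppose that $V$ contains a free triple $(x_1,x_2,x_3)$.}
Then b) holds. The image triple is free as well, because $\psi$ is injective. By
Proposition~\ref{triples}(i) and Lemma~\ref{large}(i), both frames are bases of
$\Oct_\kk$, and there is an automorphism $g$ with $gx_i=\psi x_i$. Replacing $\psi$
by $g^{-1}\psi$, we may assume that $\psi$ fixes the first seven members of the frame.

Let $y\in V$. Then $\psi y-y$ is orthogonal to these seven elements. Moreover
\begin{align*}
\ip{\psi y}{x_1\times(x_2\times x_3)}
&=\ip{\psi y\times x_1}{x_2\times x_3}
=\ip{\psi(y\times x_1)}{\psi(x_2\times x_3)}\\
&=\ip{y\times x_1}{x_2\times x_3}
=\ip y{x_1\times(x_2\times x_3)} .
\end{align*}
So $\psi y-y$ is orthogonal to the whole frame, and $\psi y=y$. Hence $\psi$ is the
identity on $M$.
\end{proof}

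\section{Isotropy groups}\label{sect-iso}

We now factor automorphisms over the field $K_p$ of meromorphic germs. Since there
may be infinitely many poles to remove, the number of factors has to be bounded.

\begin{proposition}\label{nine}
Let $\kk=K_p$ and $\rho\in\Aut(\Oct_\kk)$. Then
\[
\rho=\exp(\eta_1)\cdots\exp(\eta_9),
\]
where the $\eta_j$ are nilpotent derivations of $\Oct_\kk$ which annihilate every
fixed vector of $\rho$.
\end{proposition}

\begin{proof}
The logarithm of a unipotent automorphism is a nilpotent derivation which
annihilates its fixed vectors. So we have to write $\rho$ as a product of at most
nine unipotent automorphisms which are the identity on $\ker(\rho-\mathrm{id})$. Both
factors of the Jordan decomposition of $\rho$ are automorphisms defined over $\kk$,
and both are the identity on this kernel. It therefore suffices to write a
{\em semisimple} automorphism $s$ as a product of at most eight unipotent
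automorphisms which fix $C=\ker(s-\mathrm{id})$ pointwise.

Since $s$ is semisimple and orthogonal, the norm is nondegenerate on the subalgebra
$C$. Hence $\dim C\in\{1,2,4,8\}$ (\cite{SV}, Theorem~1.6.2). The automorphism group
is connected (\cite{SV}, Theorem~2.3.5), so $s|_{W_\kk}$ is a rotation in odd
dimension and has a nonzero fixed vector. Thus $\dim C\ne1$. For $\dim C=8$ there is
nothing to prove.

\smallskip
{\em Quaternion subalgebras.}
Let $Q\subset\Oct_\kk$ be a quaternion subalgebra and $a\in Q^\perp$ with
$\Nm(a)\ne0$. Then $Q^\perp=Qa$, and the group $G_Q$ of automorphisms fixing $Q$
pointwise consists of the maps
\begin{equation}\label{GQ}
x+ya\longmapsto x+(cy)a\qquad(x,y\in Q)
\end{equation}
with $c\in Q$, $\Nm(c)=1$ (\cite{SV}, \S2.1). The field $\kk$ has two square classes
and $-1$ is a square. So every quadratic form in three variables over $\kk$ is
isotropic, and $Q$ is the algebra of $2\times2$ matrices. Every $c\in SL_2(\kk)$ is a
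product of four elementary matrices. Hence every element of $G_Q$ is a product of
four unipotent elements of $G_Q$. This settles the case $\dim C=4$.

\smallskip
{\em The case $\dim C=2$.}
We claim that there is $a\in C^\perp$ with $\Nm(a)\ne0$ such that the norm is
nondegenerate on
\[
Y=Ca+C\,s(a)\subset C^\perp .
\]
Over an algebraic closure of $\kk$ we may, by Proposition~\ref{extend}, identify $C$
with the diagonal vector matrices. Then $a$ is a pair $(u,v)$, and $s(a)=(gu,g^*v)$
for an invertible matrix $g$. If $g$ is scalar, then $Y=Ca$, and every $a$ of nonzero
norm will do. In general $Y$ is spanned by $(u,0)$, $(gu,0)$, $(0,v)$, $(0,g^*v)$. It
is nondegenerate as soon as
\[
(u\cdot v)^2-(gu\cdot v)(g^{-1}u\cdot v)\neq0 .
\]
If $g$ is not scalar, this polynomial is not identically zero: take for $u$ a nonzero
vector which is not an eigenvector, and for $v$ a general vector with $u\cdot v=0$.
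As $\kk$ is infinite, there is a $\kk$-rational $a\in C^\perp$ at which neither this
polynomial nor $\Nm$ vanishes. This proves the claim.

Since $\dim Y\le4<\dim C^\perp$, there is $b\in C^\perp\cap Y^\perp$ with
$\Nm(b)\ne0$. Then $Q_1=C\oplus Cb$ and $Q_2=C\oplus Ca$ are quaternion subalgebras.
By \eqref{basic}, both $a$ and $s(a)$ lie in $Q_1^\perp$, and they have the same norm.
So \eqref{GQ} yields $s_1\in G_{Q_1}$ with $s_1(a)=s(a)$. Now $s_2=s_1^{-1}s$ fixes $C$
and $a$, hence lies in $G_{Q_2}$. Thus $s=s_1s_2$ is a product of eight unipotent
automorphisms fixing $C$ pointwise.
\end{proof}

\begin{remark}
There is no such factorization for quaternions. There the isotropy group of a general
element is a torus, which has no unipotent elements other than the identity.
\end{remark}

\section{Existence of global automorphisms}\label{sect-global}

\subsection{Exponentials of meromorphic matrices}

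\begin{lemma}\label{exp}
Let $\eta$ be a nilpotent $8\times8$ matrix over $K_p$ with $\ord_p(\eta)\ge-d$, where
$d\ge0$, and let $m\ge1$. Let $\xi$ be a matrix over $K_p$ with
$\ord_p(\xi-\eta)\ge m+21d$.

Then $z\mapsto\exp\xi(z)$ is meromorphic at $p$, and
$\ord_p(\exp\xi-\exp\eta)\ge m$.
\end{lemma}

\begin{proof}
Let $z\ne p$ be close to $p$ and put $r=|z-p|$. Since $\eta^8=0$, we have
$\|\exp(t\eta(z))\|=O(r^{-7d})$ uniformly for $t\in[-1,1]$. The matrix
$Y(t)=\exp(-t\eta(z))\exp(t\xi(z))$ satisfies $Y(0)=\mathrm{id}$ and $Y'(t)=A(t)Y(t)$,
where
\[
A(t)=\exp(-t\eta(z))\left(\xi(z)-\eta(z)\right)\exp(t\eta(z))=O(r^{m+7d})
\]
uniformly for $t\in[0,1]$. By Gronwall's inequality, $Y(1)-\mathrm{id}=O(r^{m+7d})$.
Hence
\[
\exp\xi(z)-\exp\eta(z)=\exp(\eta(z))\left(Y(1)-\mathrm{id}\right)=O(r^m).
\]
The left side is holomorphic on a punctured neighborhood of $p$, so its singularity
is removable. Finally $\exp\eta$ is a polynomial in $\eta$, hence meromorphic.
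\end{proof}

\subsection{Removing poles}

\begin{proposition}\label{global}
Let $M\subset\Oct_K$ be a $K$-subspace and $g\in\Aut(\Oct_K)$. Assume that for every
$p\in D^+$ there is $g_p\in\Aut(\Oct_{\cO_p})$ which, as a matrix over $K_p$, agrees
with $g$ on $M$.

Then there is an $R$-algebra automorphism $\Phi$ of $\Oct_R$ which agrees with $g$ on
$M$.
\end{proposition}

\begin{proof}
At a real point which is not a pole, $g$ takes a real orthogonal value. So the
entries of $g$ are bounded on $D\cap\R$, and $g$ has no real poles. Its set of poles
is therefore $S\cup\bar S$, where $S\subset D^+$ has no accumulation point in $D$.

For $p\in S$ the automorphism $\rho_p=g^{-1}g_p$ of $\Oct_{K_p}$ fixes $M$ pointwise.
By Proposition~\ref{nine},
\[
\rho_p=\exp(\eta_{p,1})\cdots\exp(\eta_{p,9})
\]
with nilpotent derivations $\eta_{p,j}$ which annihilate $M$.

Let $E$ be the $K$-space of derivations of $\Oct_K$ which annihilate $M$. It is
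defined by linear equations with coefficients in $K$, and the $\eta_{p,j}$ solve
these equations over $K_p$. Hence they lie in the $K_p$-span of $E$. Given integers
$m_p\ge 0$, Lemma~\ref{interpol} provides $\xi_1,\dots,\xi_9\in E$ without poles
outside $S\cup\bar S$ such that
\[
\ord_p(\xi_j-\eta_{p,j})\ge m_p\qquad\forall p\in S,\ j=1,\dots,9.
\]
Define
\[
\rho(z)=\exp(\xi_1(z))\cdots\exp(\xi_9(z)),\qquad z\in D\setminus(S\cup\bar S).
\]
This is an intrinsic holomorphic map to $\GC$ which fixes every element of $M$.

By Lemma~\ref{exp} we can choose each $m_p$ so large that all nine factors are
meromorphic at $p$ and agree with the fixed matrices $\exp(\eta_{p,j})$ to any desired
order. In particular we can achieve
\[
\ord_p(\rho-\rho_p)\ge-\ord_p(g)\qquad\forall p\in S.
\]
Then
\[
\Phi:=g\rho=g_p+g(\rho-\rho_p)
\]
is holomorphic at every $p\in S$. Being intrinsic, it is holomorphic on $\bar S$ too,
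and hence on all of $D$. So $\Phi$ is a matrix over $R$. It is multiplicative and
orthogonal, because this holds outside a discrete set. Thus $\Phi$ is an automorphism
of $\Oct_R$, and $\Phi=g$ on $M$.
\end{proof}

\section{Proof of the Main Theorem}\label{pf-main}

\begin{proof}[Proof of Theorem~\ref{mainth}]
We show
\[
\text{(v)}\implies\text{(iv)}\implies\text{(iii)}\implies\text{(i)}\implies\text{(v)}
\]
and (v)$\implies$(ii)$\implies$(i), beginning with the main implication.

\smallskip
(i)$\implies$(v):
Clearing denominators, we see that for every quadratic expression $P$ with
coefficients in $K$ the elements $P(F),P(H)\in\Oct_K$ have the same trace and norm,
and that their imaginary parts have the same order at every point. Since
$\ord_p(x)=\min\{\ord_p(\Tr x),\ord_p(\Imag x)\}$, we get
\begin{equation}\label{ord}
\ord_pP(F)=\ord_pP(H)\qquad\forall p\in D.
\end{equation}
In particular $P(F)=0$ if and only if $P(H)=0$.

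Let $V$ be the $K$-span of the $\Imag H_i$. The space $M$ of all $P(H)$ is spanned by
$1$, $V$ and $V\times V$. By the above,
\[
\psi:M\to\Oct_K,\qquad P(H)\mapsto P(F)
\]
is well defined, linear and injective, and it preserves trace and norm. By
construction $\psi(1)=1$ and $\psi(xy)=\psi(x)\psi(y)$ for $x,y\in K+V$. So
Proposition~\ref{two} applies, and $\psi$ extends to some $g\in\Aut(\Oct_K)$.

Fix $p\in D^+$ and let $M_p\subset\Oct_{K_p}$ be the $K_p$-span of $M$. By
Lemma~\ref{interpol}, every element of $M_p$ can be approximated to any order at $p$
by elements of $M$. Hence \eqref{ord} implies $\ord_p(gx)=\ord_p(x)$ for all
$x\in M_p$. Thus $g$ maps
\[
B=M_p\cap\Oct_{\cO_p}\quad\text{bijectively onto}\quad B'=g(M_p)\cap\Oct_{\cO_p}.
\]
Both modules are direct summands of $\Oct_{\cO_p}$, because the quotients are torsion
free. Their rank is $\dim_KM$.

In case a) of Proposition~\ref{two}, $B$ and $B'$ are subalgebras. By
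Proposition~\ref{extend} there is $g_p\in\Aut(\Oct_{\cO_p})$ which agrees with $g$ on
$B$, hence on $M_p$.

In case b), consider the subalgebra
\[
\{x\in\Oct_{\cO_p}:gx\in\Oct_{\cO_p}\}\supset B .
\]
Its image under evaluation at $p$ is a subalgebra of $\Octc$ of dimension at least
$7$. By Lemma~\ref{large}(i) and Nakayama's lemma it is all of $\Oct_{\cO_p}$. So $g$
is holomorphic at $p$, as is its transpose $g^{-1}$, and we take $g_p=g$.

Proposition~\ref{global} now yields an automorphism $\Phi$ of $\Oct_R=\cS$ with
$\Phi(H_i)=\psi(H_i)=F_i$ for all $i$.

\smallskip
(v)$\implies$(iv) was noted in \S\ref{ss-rings}, and (iv)$\implies$(iii) is trivial.

\smallskip
(iii)$\implies$(i):
On $U$ we have $P(F)=\phi(P(H))$. Automorphisms preserve trace and norm and commute
with $\Imag$. A holomorphic matrix with holomorphic inverse preserves vanishing orders.

\smallskip
(v)$\implies$(ii):
We have $\Phi(h_\tau)=f_\tau$ for all $\tau\in T$. Moreover $\Phi$ is an isometry which
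fixes $1$ and maps $W_R$ onto itself.

\smallskip
(ii)$\implies$(i):
Trace and norm of $P(f)=\lambda+\sum\lambda_\tau f_\tau$ are determined by the
$\Tr(f_\tau)$ and the $\ip{f_\sigma}{f_\tau}$. The multiplicity of $\cdiv(P(f))$ at $p$
is
\[
\min_{a\in W_R}\ord_p\ip a{P(f)}
=\min_{(r_\tau)\in\cmod(f)}\ord_p\Bigl(\sum_\tau\lambda_\tau r_\tau\Bigr),
\]
which depends only on $P$ and $\cmod(f)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-one}]
Suppose that $f$ and $h$ have equal $\Tr$, $\Nm$ and $\cdiv$. By \eqref{basic}, for
every quadratic expression $P$ there are $\alpha,\beta\in R$ with
$P(f)=\alpha+\beta f$ and $P(h)=\alpha+\beta h$. So condition (i) holds, and with it
(v). The converse is contained in (v)$\implies$(i).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-sn}]
Let $\psi:B\to B'$ be an isomorphism of saturated subalgebras. It preserves trace and
norm, and therefore commutes with $\Imag$. For $p\in D$ put $\delta_p=z-p$ if $p$ is
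real and $\delta_p=(z-p)(z-\bar p)$ otherwise. As $B$ is saturated, an element $b\in B$
satisfies $\ord_p(b)\ge m$ if and only if $b\in\delta_p^mB$. The same holds for $B'$. So
$\psi$ preserves vanishing orders, hence central divisors. Now apply
(i)$\implies$(v) to the families $h=(b)_{b\in B}$ and $f=(\psi(b))_{b\in B}$.
\end{proof}

\end{document}
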